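\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Triple Massey products vanish by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every defined triple Massey product of degree one classes in the mod $p$ Galois cohomology of a field contains $0$. One cochain identity writes the product as a signed sum of three Brauer classes, each visibly split by a cyclic extension. The identity is the same for all primes, including $p=2$, and for all triples of characters.
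\end{abstract}

\maketitle

\section{Introduction}

Write $G_F=\Gal(F_s/F)$ for the absolute Galois group of a field $F$ with separable closure $F_s$. Massey products give one of the few known ways of telling such groups apart from other profinite groups. J.~Min\'a\v{c} and N.~D.~T\^an conjectured that for $n\geq 3$ an $n$-fold Massey product of classes in $H^1(G_F,\F_p)$ contains $0$ as soon as it is defined. A recent preprint \cite{MTT} gives counterexamples with $n=4$ and $p$ odd. For $n=3$ the statement is the main theorem of \cite{MT2}, and our purpose is to give a simpler proof of it.

\begin{thm}[= Theorem~\ref{thm:main}]
\label{thm:intro}
For every field $F$ and every prime $p$, the group $G_F$ has the vanishing triple Massey product property with respect to $\F_p$.
\end{thm}

Here are the definitions. Let a profinite group $G$ act trivially on $\F_p$, and abbreviate $H^n(G,\F_p)$ to $H^n(G)$. All cochains are continuous and inhomogeneous. Elements of $H^1(G)$ are homomorphisms $G\to\F_p$, which we call characters. A \emph{defining system} for three characters $a,b,c$ is a pair of cochains $f,g\colon G\to\F_p$ with
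\[
\partial f=a\cup b\quad\text{and}\quad \partial g=b\cup c .
\]
Its \emph{value} is the class of the $2$-cocycle $a\cup g+f\cup c$. The \emph{triple Massey product} $\langle a,b,c\rangle\subseteq H^2(G)$ is the set of all such values, and it is \emph{defined} if it is not empty.

\begin{defn}
The group $G$ has the \emph{vanishing triple Massey product property with respect to $\F_p$} if $0\in\langle a,b,c\rangle$ for all $a,b,c\in H^1(G)$ such that $\langle a,b,c\rangle$ is defined.
\end{defn}

For $p=2$, Theorem~\ref{thm:intro} is due to M.~Hopkins and K.~Wickelgren \cite{HW} over global fields and to Min\'a\v{c} and T\^an \cite{MT1} in general. E.~Matzri \cite{Ma1} proved it for all $p$ when $F$ contains a primitive $p$-th root of unity. Cohomological proofs were then given by I.~Efrat and Matzri \cite{EM2} and by Min\'a\v{c} and T\^an \cite{MT2}, who also removed the hypothesis on roots of unity. Later proofs appear in \cite{MT3} and in the work of A.~Merkurjev and F.~Scavia \cite{MS1,MS2}. These proofs for general $p$ follow a common plan. A Kummer representative of $b$ is written as a norm from two cyclic extensions, and Hilbert's Theorem~90 is applied in their compositum. The resulting elements must then be related to defining systems, by means of crossed products, Heisenberg extensions or Galois algebras.

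For odd $p$ there are more formal proofs, by Matzri \cite{Ma2} and by Y.~H.~J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake and J.~Wang \cite[Theorem~C]{LLSWW}. These are the closest to ours. The second is a diagram chase using the three characters $a$, $c$ and $a+c$, which we use too. The idea of the first, as we recall it, is to expand $\langle a+c,b,a+c\rangle$ and divide the cross term $2\langle a,b,c\rangle$ by $2$; we claim no originality for this use of polarization when $p$ is odd. Both proofs exclude $p=2$. The arguments special to that prime use other tools, such as a splitting variety \cite{MT1} or results of Albert and Tignol on central simple algebras \cite{EM1,Ma3}.

Our observation is that the division by $2$ can be done at the start, for every $p$, by extracting a square root in $F_s^\times$. This produces a cocycle, quadratic in a variable character, whose polarization is the Massey product itself rather than its double. The proof then consists of two computations of a few lines, Lemmas~\ref{lem:cocycle} and~\ref{lem:polarization}, together with textbook Galois cohomology. It involves no norm equation, no bicyclic or Heisenberg extension, and no embedding problem. Neither $p=2$ nor a linear dependence among $a,b,c$ is a separate case.

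Section~2 recalls the classical description of the Brauer classes split by a cyclic extension. Section~3 contains the two computations. In Section~4 we deduce the theorem, first when $F$ contains a primitive $p$-th root of unity and then in general.

\section{Cyclic extensions}

In this section and the next, $F$ is a perfect field containing a primitive $p$-th root of unity $\xi$, and $G=G_F$. Let $A$ be the $G$-module $F_s^\times$, \emph{written additively}. It is divisible, because $F_s$ is algebraically closed. Using $\xi$, we identify $\F_p$ with the $p$-torsion submodule of $A$. Hilbert's Theorem~90 says that $H^1(H,A)=0$ for every open subgroup $H$ of $G$. Hence the exact sequence $0\to\F_p\to A\xrightarrow{p}A\to0$ gives an injection
\[
i\colon H^2(G)\hookrightarrow H^2(G,A).
\]

For $1$-cochains our conventions are
\[
(\partial u)(\sigma,\tau)=u(\sigma)+\sigma u(\tau)-u(\sigma\tau),\qquad
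(u\cup v)(\sigma,\tau)=u(\sigma)\cdot\sigma v(\tau).
\]
In all degrees one has the Leibniz rule $\partial(u\cup v)=\partial u\cup v+(-1)^{\deg u}u\cup\partial v$ (see \cite[Chapter~I, \S4]{NSW}).

The next fact is classical (see \cite[Chapter~XIV, \S\S1--2]{Se1}). We include its proof.

\begin{prop}
\label{prop:cyclic}
Let $\chi\in H^1(G)$. A class in $H^2(G,A)$ which restricts to $0$ on $\ker\chi$ is equal to $i(\chi\cup\psi)$ for some $\psi\in H^1(G)$.
\end{prop}

\begin{proof}
Put $H=\ker\chi$. Since $H^1(H,A)=0$, the class is inflated from $H^2(G/H,A^H)$, by the inflation-restriction sequence \cite[Chapter~VII, \S6]{Se1}. Let $\tilde\chi\colon G/H\to\{0,\dots,p-1\}\subset\Z$ lift $\chi$. The integral cocycle $\theta=\frac1p\partial\tilde\chi$ represents the coboundary of the faithful character $\frac1p\chi\colon G/H\to\Q/\Z$. By the periodicity of the cohomology of cyclic groups \cite[Chapter~VIII, \S4]{Se1}, every class in $H^2(G/H,A^H)$ is represented by $\theta\cup x$ with $x\in A^G$. Choose $y\in A$ with $py=x$. Then $\psi=\partial y$ takes values in $\F_p$, and on $G$ we have
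\[
\partial(\tilde\chi\cup y)=p\theta\cup y-\tilde\chi\cup\partial y=\theta\cup x-\chi\cup\psi .
\qedhere
\]
\end{proof}

\section{A quadratic cocycle}

Fix $b\in H^1(G)$. By Hilbert's Theorem~90, $b=\partial y$ for some $y\in A$. Choose $z\in A$ with $2z=y$ and put $\kappa=\partial z$. Thus $\kappa\colon G\to A$ is a $1$-cocycle with
\[
2\kappa=b .
\]
Its values are killed by $2p$, so they can be multiplied by elements of $\Z/2p\Z$.

For an integer $n$, the residue of $n(n+p)$ modulo $2p$ depends only on $n$ modulo $p$. This defines a map $q\colon\F_p\to\Z/2p\Z$ such that
\begin{equation}
\label{eq:q}
q(0)=0\quad\text{and}\quad q(m+n)=q(m)+q(n)+2mn .
\end{equation}
For a character $\chi$ we write $q(\chi)$ for the $1$-cochain $q\circ\chi$.

\begin{defn}
For $\chi\in H^1(G)$ and a cochain $\varphi\colon G\to\F_p$ with $\partial\varphi=\chi\cup b$, set
\[
Q(\chi,\varphi)=\chi\cup\varphi-q(\chi)\cup\kappa\ \in C^2(G,A).
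\]
\end{defn}

\begin{lem}
\label{lem:cocycle}
The cochain $Q(\chi,\varphi)$ is a cocycle, and its class is $i(\chi\cup\psi)$ for some $\psi\in H^1(G)$.
\end{lem}

\begin{proof}
By \eqref{eq:q} we have $(\partial q(\chi))(\sigma,\tau)=-2\chi(\sigma)\chi(\tau)$. As $\partial\kappa=0$ and $2\kappa=b$, the Leibniz rule gives
\[
\partial\bigl(q(\chi)\cup\kappa\bigr)=-\chi\cup\chi\cup b=\partial(\chi\cup\varphi).
\]
So $Q(\chi,\varphi)$ is a cocycle. It is identically zero on $\ker\chi$, because $\chi$ and $q(\chi)$ are. Now apply Proposition~\ref{prop:cyclic}.
\end{proof}

In the next lemma, juxtaposition denotes the pointwise product of functions $G\to\F_p$.

\begin{lem}
\label{lem:polarization}
Let $f,g$ be a defining system for $a,b,c$, and put $h=-g-bc$. Then $\partial h=c\cup b$, and
\begin{equation}
\label{eq:key}
Q(a,f)+Q(c,h)-Q(a+c,f+h)=a\cup g+f\cup c+\partial(fc).
\end{equation}
\end{lem}

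\begin{proof}
Multiplying out the equalities
\begin{align*}
(bc)(\sigma\tau)&=\bigl(b(\sigma)+b(\tau)\bigr)\bigl(c(\sigma)+c(\tau)\bigr),\\
(fc)(\sigma\tau)&=\bigl(f(\sigma)+f(\tau)-a(\sigma)b(\tau)\bigr)\bigl(c(\sigma)+c(\tau)\bigr),
\end{align*}
we find
\begin{align}
\partial(bc)&=-b\cup c-c\cup b,\label{eq:bc}\\
\partial(fc)&=-f\cup c-c\cup f+(ac)\cup b+a\cup(bc).\label{eq:fc}
\end{align}
By \eqref{eq:bc}, $\partial h=c\cup b$. Hence $\partial(f+h)=(a+c)\cup b$, and the three terms on the left of \eqref{eq:key} are defined. By \eqref{eq:q} and $2\kappa=b$,
\[
\bigl(q(a+c)-q(a)-q(c)\bigr)\cup\kappa=(ac)\cup b .
\]
The left side of \eqref{eq:key} is therefore
\[
-a\cup h-c\cup f+(ac)\cup b=a\cup g+a\cup(bc)-c\cup f+(ac)\cup b .
\]
By \eqref{eq:fc} this equals the right side.
\end{proof}

\begin{rmk}
For odd $p$ we have $Q(\chi,\varphi)=\chi\cup\varphi-\frac12\chi^2\cup b$. This is the cocycle for $\langle\chi,\chi,b\rangle$ which Min\'a\v{c} and T\^an restrict to $\ker\chi$ in order to settle a degenerate case (Case~2 in the proof of \cite[Theorem~4.10]{MT2}). Identity \eqref{eq:key} shows that three instances of that case give the general one. For $p=2$ the product $\langle\chi,\chi,b\rangle$ need not be defined, but $Q(\chi,\varphi)$ still is, with values in the fourth roots of unity. Here $q$ is the familiar map $n\mapsto -n^2$ from $\Z/2\Z$ to $\Z/4\Z$, as in the construction of the Pontryagin square.
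\end{rmk}

\section{Triple Massey products}

\subsection{Fields containing a primitive $p$-th root of unity}

\begin{thm}
\label{thm:roots}
Suppose that $F$ contains a primitive $p$-th root of unity, and let $a,b,c\in H^1(G_F)$. Then every $\omega\in\langle a,b,c\rangle$ lies in $a\cup H^1(G_F)+c\cup H^1(G_F)$.
\end{thm}

\begin{proof}
Passing to the perfect closure does not change $G_F$, so we may assume that $F$ is perfect. By Lemmas~\ref{lem:polarization} and~\ref{lem:cocycle} there are characters $\psi_1,\psi_2,\psi_3$ with
\[
i(\omega)=i\bigl(a\cup\psi_1+c\cup\psi_2-(a+c)\cup\psi_3\bigr).
\]
Since $i$ is injective, $\omega=a\cup(\psi_1-\psi_3)+c\cup(\psi_2-\psi_3)$.
\end{proof}

\subsection{Arbitrary fields}

The remaining reduction is due to Min\'a\v{c} and T\^an \cite{MT2}. We use the form of it given in the introduction of \cite{EM2}.

\begin{thm}
\label{thm:main}
For every field $F$ and every prime $p$, the group $G_F$ has the vanishing triple Massey product property with respect to $\F_p$.
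\end{thm}

\begin{proof}
If $F$ has characteristic $p$, then $H^2(G_F)=0$ by Artin--Schreier theory \cite[Chapter~II, \S2.2]{Se2}, and there is nothing to prove. Otherwise let $K$ be obtained from $F$ by adjoining a primitive $p$-th root of unity. The degree $d=[K:F]$ divides $p-1$.

Let $f,g$ be a defining system for $a,b,c\in H^1(G_F)$, with value $\omega$. It restricts to a defining system on $G_K$, so Theorem~\ref{thm:roots} gives
\[
\res\omega=\res a\cup u'+\res c\cup v'\quad\text{with } u',v'\in H^1(G_K).
\]
Apply corestriction, using $\cores\circ\res=d$ and the projection formula $\cores(\res x\cup y)=x\cup\cores y$ \cite[Chapter~I, \S5]{NSW}. We obtain
\[
\omega=a\cup u+c\cup v,\quad\text{where } u=d^{-1}\cores u',\ v=d^{-1}\cores v'.
\]
The pair $f+v,\ g-u$ is again a defining system for $a,b,c$. Since $v\cup c=-c\cup v$ in $H^2(G_F)$, its value is $\omega-a\cup u+v\cup c=0$.
\end{proof}

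\begin{rmk}
The primality of $p$ plays no part in Sections~2 and~3, in Theorem~\ref{thm:roots}, or in the final change of defining system. So for any integer $m\geq2$ and any field $F$ containing a primitive $m$-th root of unity, the same proof shows that every defined triple Massey product of classes in $H^1(G_F,\Z/m\Z)$ contains $0$.
\end{rmk}

\end{document}
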